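# A Berger theorem for Finsler and nonlinear holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the infinite-dimensional primitive holonomy groups of Finsler manifolds and, more generally, of nonlinear connections whose fibre is a circle or is closed and simply connected. Up to a finite covering of the fibre, the closure of such a group is the identity component of the group of all, volume-preserving, symplectic or contact diffeomorphisms. The Ambrose–Singer theorem holds in each case. As applications, an open dense set of Finsler metrics has holonomy dense in $\mathrm{Diff}_0(S^{n-1})$, and we find the holonomy of every non-Riemannian Finsler manifold of nonzero constant flag curvature and dimension at least three. The main step is a global form of Cartan's classification of infinite primitive Lie algebras.

## 1. Introduction

Consider a smooth fibre bundle with a connection, over a connected manifold $M$, with closed connected fibre $N$. The main example is the indicatrix bundle of an $n$-dimensional Finsler manifold with its canonical nonlinear connection, where $N=S^{n-1}$. Finsler metrics are smooth and strongly convex off the zero section. Closures are taken in the $C^\infty$ topology unless stated otherwise.

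Fix a base point, and let $\mathrm{Hol}^0\subset\mathrm{Diff}(N)$ be the restricted holonomy group. Let $\mathfrak r\subset\mathfrak X(N)$ be the closed linear span of all curvature vector fields $R(u,v)$, transported to the base point along all curves. Michor [13] and Crampin and Saunders [4] proposed $\mathfrak r$ as the holonomy algebra. There are two basic questions: which groups occur, and is $\mathfrak r$ their Lie algebra?

### Previous results

- Berwald spaces have Riemannian holonomy groups (Szabó [20]). For Landsberg spaces, Crampin and Saunders [4] proved an Ambrose–Singer theorem. Recent work shows that Landsberg spaces of dimension at least four are Berwald; see Li and Liu [11].
- If $\dim\mathfrak r<\infty$, then $\mathrm{Hol}^0$ is a Lie group with Lie algebra $\mathfrak r$ [13]. In general the generators of $\mathfrak r$ are tangent to $\mathrm{Hol}^0$ [4, 15], but the converse inclusion was left open in [4]. Magnot [12] has reduction theorems for infinite-dimensional structure groups.
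- Muzsnay and Nagy [15] showed that a non-Riemannian metric of nonzero constant flag curvature with $n\ge3$ cannot have a compact Lie group as its holonomy group. The closure of the holonomy group has been found for special projectively flat metrics; see Muzsnay and Nagy [16] and Asma and Muzsnay [1].
- Hubicska, Matveev and Muzsnay [10] proved that an open dense set of Finsler metrics has infinite-dimensional holonomy.

### New results

Call a closed linear subspace $\mathfrak g\subset\mathfrak X(N)$ **flow-invariant** if $(\exp X)_*\mathfrak g=\mathfrak g$ for all $X\in\mathfrak g$. It is then a Lie algebra. Write $G$ for the group generated by $\exp\mathfrak g$, and put $\mathfrak g_z=\{X\in\mathfrak g:X(z)=0\}$.

Call $\mathfrak g$ **transitive** if it spans every tangent space. Call it **primitive** if, in addition, $G$ preserves no foliation with leaves of dimension strictly between $0$ and $m=\dim N$.

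**Theorem A.** Let $N$ be a circle or a closed simply connected manifold. Let $\mathfrak g\subset\mathfrak X(N)$ be closed, flow-invariant, primitive and infinite-dimensional. Then there is a finite group $\Gamma$ acting freely on $N$ such that $\mathfrak g$ consists of **all** the $\Gamma$-invariant elements of one of the following algebras:

- **(W)** all vector fields;
- **(S)** the fields preserving a smooth positive density, with $m\ge3$;
- **(H)** the fields preserving a symplectic form;
- **(K)** the fields preserving a contact distribution.

The group $\Gamma$ preserves the structure, up to sign in case (H).

At the level of formal power series this is Cartan's list; for its use on closed manifolds see also Omori [17]. The new assertion is the global equality. No condition, local or nonlocal, can cut out a smaller algebra, apart from the finite symmetry $\Gamma$.

**Theorem B.** Let the fibre be as in Theorem A, and suppose $\mathfrak r$ is primitive. This holds whenever $\mathrm{Hol}^0$ is transitive and preserves no foliation. Then one of the following holds.

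1. $\mathrm{Hol}^0$ is a finite-dimensional Lie group with Lie algebra $\mathfrak r$.
2. $\mathfrak r$ is one of the algebras of Theorem A. The closure of $\mathrm{Hol}^0$ is the identity component of the group of diffeomorphisms that commute with $\Gamma$ and preserve the corresponding structure. Its Lie algebra is exactly $\mathfrak r$.

For Finsler manifolds of odd dimension $n\ge3$, transitivity alone suffices. Indeed, the tangent bundle of an even-dimensional sphere has no proper nonzero subbundle. Moreover $|\Gamma|\le2$ by the Euler characteristic. So in case 2 the closure consists of all, or all volume-preserving, diffeomorphisms in the identity component, possibly required to commute with a free involution.

The next criterion needs no topological hypothesis.

**Theorem C.** Let $N$ be any closed connected manifold, $z\in N$, and $\mathfrak f\subset\mathfrak X(N)$ a linear subspace. Suppose that:

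- (a) $\mathfrak f$ spans every tangent space;
- (b) every 3-jet of a vector field at $z$ is realized in $\mathfrak f$;
- (c) the fields of $\mathfrak f$ that vanish at $z$ have no other common zero.

Then $\mathfrak X(N)$ is the only closed flow-invariant subspace containing $\mathfrak f$. The flows of $\mathfrak f$ generate a dense subgroup of $\mathrm{Diff}_0(N)$.

**Theorem D.** On any connected manifold of dimension $n\ge2$, an open dense set of Finsler metrics satisfies $\overline{\mathrm{Hol}^0}=\mathrm{Diff}_0(S^{n-1})$. For an open dense set of reversible metrics, $\overline{\mathrm{Hol}^0}$ is the identity component of the centralizer of $y\mapsto-y$.

The *cone measure* of a subset of an indicatrix is the Lebesgue measure of the cone joining it to the origin.

**Theorem E.** Let $(M,F)$ be connected and non-Riemannian, with $n\ge3$ and nonzero constant flag curvature. Then $\overline{\mathrm{Hol}^0}$ is the identity component of the group of diffeomorphisms of the indicatrix subject only to these conditions:

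- they preserve cone measure, if the Busemann–Hausdorff S-curvature vanishes identically;
- they commute with $y\mapsto-y$, if $F$ is reversible.

### Scope

The list in Theorem B is sharp for nonlinear connections. Every closed flow-invariant $\mathfrak g$ equals $\mathfrak r$ for the connection on $\mathbb R^2\times N$ spanned by $\partial_1$ and $\partial_2+a(x^1)$, where $a:\mathbb R\to\mathfrak g$ is smooth and the values of $a'$ have dense span.

Without primitivity there are uncountably many transitive examples. On $S^3$, take $\mathfrak{su}(2)$ together with the multiples of the Hopf field by functions on $S^2$ whose spherical harmonic degrees lie in a prescribed set.

We do not classify imprimitive holonomy. Nor do we decide which of the remaining cases of Theorem B, such as (K), occur for Finsler metrics.

## 2. From holonomy to flow-invariant algebras

We use two standard product formulas on a closed manifold. Both follow from convergence of Euler's method, applied on each jet bundle.

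- If $h_t=\mathrm{id}+tX+o(t)$ in every $C^k$ as $t\downarrow0$, then $(h_{t/j})^j\to\exp tX$.
- The time-one map of a smooth time-dependent field $X_t$ is the limit of the ordered products of the maps $\exp(X_{i/j}/j)$.

For a closed subgroup $K\subset\mathrm{Diff}(N)$, put
$$\mathrm{Lie}(K)=\{X:\exp tX\in K\text{ for all }t\}.$$
By the first formula this is a closed linear subspace. It is invariant under $K$, and hence flow-invariant.

**Proposition 1.** The space $\mathfrak r$ is flow-invariant. If $G$ is generated by $\exp\mathfrak r$, then $\overline G=\overline{\mathrm{Hol}^0}$, and $\mathrm{Hol}^0$ preserves each orbit of $G$.

*Proof.* Let $X$ be a transported curvature field. A lasso ending in a suitably oriented coordinate parallelogram of side $\sqrt t$ has holonomy $\mathrm{id}+tX+O(t^{3/2})$. Hence $\mathfrak r\subset\mathrm{Lie}(\overline{\mathrm{Hol}^0})$. By construction $\mathfrak r$ is invariant under $\mathrm{Hol}^0$. Being closed, it is invariant under the closure, so it is flow-invariant.

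Conversely, reparametrize a contractible loop to make it smooth, and take a smooth based homotopy $c_s(t)$ from the constant loop. Let $\rho_{s,t}$ be transport along $c_s|_{[0,t]}$. The usual variation formula is, up to the sign convention for $R$,
$$
(d\rho_{s,1})^{-1}\partial_s\rho_{s,1}=\int_0^1\rho_{s,t}^*R(\partial_tc,\partial_sc)\,dt .
$$
The right side lies in $\mathfrak r$. So the holonomy lies in $\overline G$, by the second product formula. The right side is also tangent to the orbits of $G$, which are immersed submanifolds [19]. Hence the holonomy preserves them. ∎

**Theorem A implies Theorem B.** The finite-dimensional case is Michor's theorem. Otherwise, let $\mathcal A$ be the group of diffeomorphisms commuting with $\Gamma$ and preserving the structure given by Theorem A. It is closed, and it is locally connected by smooth arcs by the Moser–Gray argument. Its identity component $\mathcal A_0$ is therefore closed, and consists of endpoints of smooth isotopies in $\mathcal A$. By Theorem A the generators of these isotopies lie in $\mathfrak r$. Thus $\overline G=\mathcal A_0$ and $\mathrm{Lie}(\mathcal A_0)=\mathfrak r$. Now apply Proposition 1. ∎

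## 3. Reduction to four geometries

In this section $\mathfrak g$ is closed, flow-invariant and transitive. Then $G$ acts transitively. The *linear isotropy* at $z$ is $\{DX(z):X\in\mathfrak g_z\}$.

Let $L_z$ be the closure of the Taylor series of $\mathfrak g$ at $z$ in the algebra of formal vector fields. For each $k$, the algebras $L_z$ and $\mathfrak g$ have the same $k$-jets at $z$. Let $L_z^0\subset L_z$ consist of the elements vanishing at $z$.

**Lemma 2.** Let $N$ be simply connected and let $P\to N$ be a natural bundle. A point $e\in P_z$ fixed by $\mathfrak g_z$ extends to a smooth $G$-invariant section.

*Proof.* By Sussmann's orbit theorem [19] and flow-invariance, the tangent space of $Ge$ at $e$ consists of the values of the lifted fields of $\mathfrak g$. So $Ge\to N$ is a local diffeomorphism. If $X_1,\dots,X_m\in\mathfrak g$ form a basis at a point, the maps
$$g_t=\exp(t_1X_1)\cdots\exp(t_mX_m)\tag{1}$$
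trivialize this projection near that point. It is therefore a connected covering, hence a diffeomorphism. ∎

We use the following classification, due to Cartan [2, 18, 7] and, over the reals, to Morimoto and Tanaka [14].

> Let $L$ be a closed, transitive, infinite-dimensional algebra of formal vector fields on $\mathbb R^m$ whose isotropy subalgebra is maximal. Then, in suitable formal coordinates, one of the following holds:
>
> (i) $L$ is the algebra of all, divergence-free, symplectic or contact formal fields;
>
> (ii) $L$ is the algebra preserving a volume or symplectic form up to a constant factor;
>
> (iii) $L$ preserves a complex structure.
>
> The algebras in (i) have no nonzero proper closed ideals.

We call the algebras in (i) types W, S, H and K. The divergence-free algebra with $m=2$ counts as type H.

The linear isotropy is $\mathfrak{gl}$, $\mathfrak{sl}$ and $\mathfrak{sp}$ in types W, S and H. In type K its only nonzero proper invariant subspace is the contact hyperplane. In no type does it annihilate a nonzero vector.

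**Lemma 3.** Under the hypotheses of Theorem A, $L_z$ has type W, S, H or K, and $G$ preserves a corresponding global structure.

*Proof.* Suppose $\dim L_z<\infty$. Then for some $k$ the $(k+1)$-jet of an element of $\mathfrak g$ is determined by its $k$-jet. By homogeneity this holds at every point, and the $k$-jets of $\mathfrak g$ form a smooth vector bundle. So $j^kX$ satisfies a linear homogeneous ODE along each curve, and $X$ is determined by $j^k_zX$. This contradicts $\dim\mathfrak g=\infty$.

If $m=1$, then $L_z$ has elements of arbitrarily high order. Brackets with a nonvanishing element give every order, so $L_z$ has type W. Assume from now on that $m\ge2$.

Let $L_z^0\subset\mathfrak k\subset L_z$ be a subalgebra. By Lemma 2, the subspace $\mathfrak k/L_z^0\subset T_zN$ extends to an invariant distribution $D$. Let $\alpha$ be a local 1-form annihilating $D$, and let $X,Y\in\mathfrak g$ have values in $D_z$. The forms $\mathcal L_X\alpha$ and $\mathcal L_Y\alpha$ annihilate $D$, so at $z$ we have
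$$d\alpha(X,Y)=\alpha([X,Y])=0.$$
Hence $D$ is integrable. By primitivity, $L_z^0$ is maximal, and the classification applies.

In case (iii), Lemma 2 gives an invariant almost complex structure $J$. The equation $\mathcal L_XJ=0$ has injective symbol, so its solution space on $N$ is finite-dimensional. This is impossible.

In case (ii), $L_z$ preserves a formal connection on the density bundle. Its value at $z$ extends, by Lemma 2, to an invariant connection. The linear isotropy contains the identity, so the curvature 2-form vanishes. There is therefore a global positive parallel density $\mu$, and $\mathcal L_X\mu=c(X)\mu$ with $c(X)$ constant. Integration gives $c(X)=0$. This fails when $X(z)=0$ and $DX(z)=I$.

So case (i) holds. Lemma 2 gives an invariant density in type S, an invariant nondegenerate 2-form $\omega$ in type H, and an invariant hyperplane field in type K. The form $d\omega(z)$ is invariant under the symplectic group, which contains $-I$, so it vanishes. The Levi form of the hyperplane field is nonzero by primitivity. Its kernel is isotropy-invariant, so it is nondegenerate. ∎

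Call $\mathfrak g$ **two-point transitive** if evaluation $\mathfrak g\to T_zN\oplus T_wN$ is onto whenever $z\ne w$.

**Lemma 4.** Let $N$ be any closed connected manifold, and let $L_z$ have type W, S, H or K. The relation $\mathfrak g_z=\mathfrak g_w$ defines a finite covering $N\to N'$. The algebra $\mathfrak g$ descends to $N'$ and is two-point transitive there.

*Proof.* We first show that $L_z^0$ is determined by the topological Lie algebra $L_z$. We claim that $Y\in L_z^0$ if and only if $\operatorname{ad}Y$ acts locally finitely on the continuous dual of $L_z$.

If $Y\in L_z^0$, this holds because $\operatorname{ad}Y$ preserves the filtration by order of vanishing. Otherwise choose formal coordinates with $Y=\partial_1$. Local finiteness would give a nonzero polynomial $q$ with $(q(\partial_1)X)(0)=0$ for all $X\in L_z$. Apply this to each $\partial_1^jX$. The restrictions of elements of $L_z$ to the $x_1$-axis then satisfy one fixed ODE, and form a finite-dimensional space.

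But there are nonzero restrictions vanishing to arbitrarily high order. In type W use $x_1^d\partial_1$. In type S, with volume form $\rho\,dx$, use $x_1^d\rho^{-1}\partial_2$. In types H and K use the fields with Hamiltonian $x_1^d$. This proves the claim.

Now let $z\ne w$, and let $P$ be the closure of the image of $\mathfrak g$ in $L_z\times L_w$. These spaces are linearly compact, so both projections of $P$ are onto. The intersections of $P$ with the two factors are closed ideals. By simplicity, $P$ is either the whole product or the graph of a topological isomorphism. In the first case, evaluation at $z,w$ is onto. In the second, the claim gives $\mathfrak g_z=\mathfrak g_w$.

The equivalence class of $z$ is the common zero set of $\mathfrak g_z$. Each of its points is isolated, because the linear isotropy annihilates no nonzero vector. So the classes are finite. They are permuted transitively by $G$, and the maps (1) show that the quotient map is a smooth covering. ∎

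In Theorem A the covering is regular, so $N'=N/\Gamma$ with $\Gamma$ finite, free and commuting with $G$. The invariant hyperplane field is unique. The invariant density or symplectic form is unique up to a constant. Hence $\Gamma$ preserves the structure, up to sign in type H.

## 4. The orthogonal projection onto an invariant subspace

In this section $\mathfrak g$ is two-point transitive on a closed connected manifold $N$. Let $E\to N$ be a vector bundle to which the action lifts, with Lie derivatives $\mathcal L_X$. We need only the tangent bundle and line bundles of Hamiltonians.

Let $W\subset C^\infty(E)$ be closed and $G$-invariant. Let $W^\perp$ be its annihilator among smooth $E^*$-valued densities.

**Lemma 5.** A smooth section annihilated by $W^\perp$ lies in $W$.

*Proof.* Form $g_t$ as in (1), using finitely many fields of $\mathfrak g$ that span every tangent space. For an approximate identity $\beta_\epsilon$, put
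$$A_\epsilon u=\int\beta_\epsilon(t)\,g_t^*u\,dt.$$
Then $A_\epsilon W\subset W$, and $A_\epsilon u\to u$ in $C^\infty$. For small $\epsilon$ the kernel of $A_\epsilon$ is smooth, because each map $t\mapsto g_tz$ is a submersion near $0$.

If $u\notin W$, Hahn–Banach gives a distribution $\lambda$ with $\lambda(W)=0$ and $\lambda(u)\neq0$. For small $\epsilon$, the functional $\lambda\circ A_\epsilon$ lies in $W^\perp$ and does not annihilate $u$. ∎

Choose metrics on $N$ and $E$. Let $\Pi$ be the orthogonal projection onto the $L^2$-closure of $W$. By Lemma 5, the smooth sections in its range are exactly those of $W$.

**Lemma 6.**

1. All iterated commutators of $\Pi$ with the operators $\mathcal L_X$, $X\in\mathfrak g$, are bounded on $L^2$.
2. The Schwartz kernel $K$ of $\Pi$ is smooth off the diagonal.
3. $[\Pi,f]$ is compact for every $f\in C^\infty(N)$.

*Proof.* (1) For arbitrary $X_1,\dots,X_k\in\mathfrak g$, let $U_t$ be pullback by $\exp(t_1X_1)\cdots\exp(t_kX_k)$. Then $Q_t=U_t^*U_t$ is a smooth family of positive multiplication operators.

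The operator $U_t^{-1}\Pi U_t$ is the projection onto the range of $\Pi$ that is orthogonal for $\langle Q_t\cdot,\cdot\rangle$. Hence
$$U_t^{-1}\Pi U_t=(\Pi Q_t\Pi+1-\Pi)^{-1}\Pi Q_t .$$
The right side is smooth in operator norm. Its mixed derivatives at $t=0$ are the iterated commutators, up to sign.

(2) Commutation with $\mathcal L_X$ acts on kernels as a first-order operator $D_X$ on $N\times N$. Its principal part is the scalar vector field $(X(z),X(w))$. The kernel of any bounded operator lies in the Sobolev space $H^{-m}(N\times N)$. So
$$D_{X_1}\cdots D_{X_k}K\in H^{-m}(N\times N)\quad\text{for all }k\text{ and all }X_i\in\mathfrak g.\tag{2}$$
By two-point transitivity, these vector fields span the tangent spaces off the diagonal. Hence $K$ is smooth there.

(3) This is Kasparov's lemma; we recall the proof. Let $P_i$ be multiplication by the indicator of $\{i\epsilon\le f<(i+1)\epsilon\}$, and put $f_\epsilon=\sum i\epsilon P_i$. By part (2), $P_i\Pi P_j$ is compact when $|i-j|\ge2$. The remaining terms of $[f_\epsilon,\Pi]$ have total norm at most $2\epsilon$. Since $\|f-f_\epsilon\|_\infty\le\epsilon$, the commutator $[f,\Pi]$ is a norm limit of compact operators. ∎

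Write $S^{a+}=\bigcap_{\epsilon>0}S^{a+\epsilon}_{1,0}$, and use $\Psi^{a+}$ and $O(|\xi|^{a+})$ in the same sense. We need the following interpolation fact:

> (I) A symbol of type $(1,0)$ and finite order that is $O(|\xi|^{a+})$, uniformly or in $L^2$ of the base variable, lies locally in $S^{a+}$.

To see this, apply the Gagliardo–Nirenberg inequalities to $\sigma(z,\lambda\xi)$ on $1\le|\xi|\le2$.

The next lemma is in the spirit of Beals's commutator characterization of pseudodifferential operators.

**Lemma 7.** Suppose also that $m\ge2$ and that the linear isotropy contains $\mathfrak{sl}(m)$. Then $\Pi\in\Psi^{0+}$.

*Proof.* Up to a factor $i$, the principal symbol of $D_X$ is
$$d_X=\xi(X(z))+\eta(X(w)).$$
By two-point transitivity, the common zero set of the $d_X$ in $T^*(N\times N)\setminus0$ is the conormal bundle $\Lambda$ of the diagonal.

The cotangent lifts of $\mathfrak g$ span the tangent spaces of $T^*N\setminus0$, because $\mathfrak{sl}(m)$ is transitive on nonzero covectors. So along $\Lambda$ the differentials of the $d_X$ have rank $2m=\operatorname{codim}\Lambda$.

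Let $V$ be a vector field on $N\times N$ tangent to the diagonal. Its symbol vanishes on $\Lambda$. Hadamard's lemma and a conic partition of unity give
$$V=\sum_iA_iD_{X_i}+A_0,\qquad A_i\in\Psi^0.$$
Also $[D_X,\Psi^0]\subset\Psi^0$. Therefore (2) gives $V_1\cdots V_kK\in H^{-m}$ for all such fields $V_j$.

Thus $K$ is conormal to the diagonal. By [9, Theorem 18.2.8], $\Pi$ is a pseudodifferential operator of type $(1,0)$ and finite order. Its local symbols $e^{-iz\cdot\xi}\chi\Pi(\chi e^{iz\cdot\xi})$, with $\chi$ a cutoff, are bounded in $L^2_z$. Now apply (I). ∎

Let $m\ge2$, and consider any orthogonal projection in $\Psi^{0+}$, with symbol $\sigma$. Then $\sigma^2-\sigma$ and $\sigma^*-\sigma$ lie in $S^{-1+}$. So for large $|\xi|$, the matrix $\sigma(z,\xi)$ is within $O(|\xi|^{-1+})$ of an orthogonal projection. The rank of that projection is constant, by connectedness; call it the **symbol rank**.

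If the symbol rank is zero, then $\sigma\in S^{-1+}$ by (I). The projection is then compact, so its range is finite-dimensional.

## 5. Proof of Theorems A and C

We apply Section 4 on the manifold $N'$ of Lemma 4.

### 5.1 Types H and K, and the circle

In type H let $\omega$ be the symplectic form. Every symplectic field has a unique Hamiltonian of mean zero. Put $\nu=|\omega^{m/2}|$.

In type K let $m=2k+1$. By averaging, choose a contact form $\theta$ that $\Gamma$ preserves up to sign. Let $T$ be its Reeb field, and put $\nu=|\theta\wedge(d\theta)^k|$. The Hamiltonian of $X$ is $\theta(X)$. The circle is included as the case $k=0$.

In both types, write $X_v$ for the field with Hamiltonian $v$. The $\Gamma$-invariant fields correspond to functions that transform by the same sign character as $\omega$ or $\theta$. These functions are sections of a line bundle over $N'$.

Let $W$ be the space of Hamiltonians of $\mathfrak g$. Use $\nu$ to identify $W^\perp$ with a space of functions of the same kind.

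In type H, the Hamiltonian of $[X_v,X_u]$ is $\pm X_vu$, and $X_v\phi=-X_\phi v$. In type K it is $X_vu-uTv$, and
$$\operatorname{div}_\nu X_v=(k+1)Tv,\qquad X_v\phi+X_\phi v=vT\phi+\phi Tv.$$
Pair this Hamiltonian with $\phi\in W^\perp$ and integrate by parts. Since $\mathfrak g$ is a Lie algebra, we get
$$\int u\,(Z_\phi v+c_\phi v)\,\nu=0\qquad(u,v\in W).\tag{3}$$
Here
$$
\begin{aligned}
Z_\phi&=-X_\phi,&c_\phi&=0&&\text{in type H},\\
Z_\phi&=(k+3)\phi T-X_\phi,&c_\phi&=T\phi&&\text{in type K}.
\end{aligned}
$$

**Claim.** $Z_\phi=0$ for every $\phi\in W^\perp$.

The field $Z_\phi$ is the principal part of the intrinsic pairing $(u,v)\mapsto\langle[X_v,X_u],\phi\rangle$. Hence the subspaces $\operatorname{span}\{Z_\phi(z):\phi\in W^\perp\}$ form a $G$-invariant distribution.

Suppose it is nonzero. In type H it is then all of $TN$, since the linear isotropy is irreducible. In type K we have $\theta(Z_\phi)=(k+2)\phi$, so it is not contained in $\ker\theta$, and again it is all of $TN$. Thus finitely many $Z_\phi$ span every tangent space.

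Since $W$ is infinite-dimensional, it contains a sequence $v_j$ that is orthonormal in $H^1$. Then $v_j\to0$ weakly in $H^1$ and strongly in $L^2$.

For $X\in\mathfrak g$, the Hamiltonian of $[X,X_{v_j}]$ lies in $W$ and equals $\pm Xv_j+o(1)$ in $L^2$. So $(1-\Pi)Xv_j\to0$. The sequence $Xv_j$ is weakly null, so Lemma 6(3) gives $(1-\Pi)(fXv_j)\to0$ for every $f\in C^\infty(N')$. By transitivity,
$$(1-\Pi)Yv_j\to0\qquad\text{for every }Y\in\mathfrak X(N').$$

On the other hand, (3) gives $\Pi Z_\phi v_j\to0$. Taking $Y=Z_\phi$, we get $Z_\phi v_j\to0$ in $L^2$ for every $\phi$. Therefore $\|v_j\|_{H^1}\to0$. This contradiction proves the claim.

It follows that $W^\perp=0$ in type K, and that $W^\perp$ contains only constants in type H. By Lemma 5, $\mathfrak g$ contains every $\Gamma$-invariant field of its type.

### 5.2 Types W and S, with $m\ge2$

Work on $N'$, with $E=TN'$ and $W=\mathfrak g$. By Lemma 7, $\Pi\in\Psi^{0+}$. Let $\sigma$ be its symbol and $r$ its symbol rank. Since $\dim\mathfrak g=\infty$, we have $r>0$.

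**Step 1: $r\ge m-1$.** For $X\in\mathfrak g$ we have $(1-\Pi)[\mathcal L_X,\Pi]=0$. In coordinates, modulo $S^{-1+}$, the commutator has symbol
$$H_X\sigma-[DX,\sigma],\qquad H_X=X\cdot\partial_z-(\xi\circ DX)\cdot\partial_\xi .$$
Suppose $X(z)=0$ and that $A=DX(z)$ satisfies $\xi\circ A=0$. Then $H_X$ vanishes at $(z,\xi)$, and there
$$(1-\sigma)A\sigma=O(|\xi|^{-1+}).\tag{4}$$
This estimate is uniform in $z$ and in bounded $A$. Indeed, by compactness, $X$ can be chosen in a bounded subset of one finite-dimensional subspace of $\mathfrak g$.

Let $P\ne0$ be a limit point of $\sigma(z,\lambda\xi)$ as $\lambda\to\infty$. Let $0\ne a\in\ker\xi$. Take $A=a\otimes b$, where $b$ is any covector with $b(a)=0$; this lies in $\mathfrak{sl}(m)$. By (4),
$$|(1-P)a|\,|b\circ P|=0.$$
So either $Pa=a$, or the range of $P$ lies in $\mathbb Ca$, in which case again $Pa=a$. Hence the range of $P$ contains $\ker\xi$.

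**Step 2: type S.** Choose the metric to have the invariant density as its volume. The Hodge projection $\Pi_0$ onto divergence-free fields lies in $\Psi^0$ and has symbol rank $m-1$. Thus $\Pi_0-\Pi$ is an orthogonal projection of symbol rank zero. So $\mathfrak g$ has finite codimension among divergence-free fields.

Identify $\mathfrak g^\perp$ with a space of 1-forms. It is finite-dimensional modulo exact forms. So $d\mathfrak g^\perp$ is finite-dimensional and $\mathfrak g$-invariant.

For $\phi\in\mathfrak g^\perp$, the differential operator $\beta\mapsto\mathcal L_{\operatorname{div}\beta}\,d\phi$ on bivector fields therefore has finite rank. A differential operator of finite rank is zero. The fields $\operatorname{div}\beta$ that vanish at a given point realize every trace-free linear part there. So $d\phi$ is $\mathfrak{sl}(m)$-invariant at each point, and it vanishes because $m\ge3$.

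Since $\pi_1(N')$ is finite, $\phi$ is exact. By Lemma 5, $\mathfrak g$ contains all divergence-free fields on $N'$.

**Step 3: in type W, $r=m$.** Suppose $r=m-1$. In type W, (4) holds for $A=a\otimes b$ with $a\in\ker\xi$ and $b$ arbitrary. Since $\sigma$ is bounded away from zero, this gives $(1-\sigma)a=O(|\xi|^{-1+})$ for unit vectors $a\in\ker\xi$. So $\sigma$ is within $O(|\xi|^{-1+})$ of the orthogonal projection onto $\ker\xi$.

Hence $\xi\circ\sigma=O(|\xi|^{0+})$. By (I), the operator $B=\operatorname{div}\circ\,\Pi$ lies in $\Psi^{0+}$. Let $\tau$ be its symbol. The identity
$$\operatorname{div}[X,u]=X(\operatorname{div}u)-u(\operatorname{div}X)$$
gives, for $X\in\mathfrak g$,
$$(XB-B\mathcal L_X)\,\Pi=d(\operatorname{div}X)\circ\Pi .\tag{5}$$
Modulo $S^{-1+}$, the operator $XB-B\mathcal L_X$ has symbol $H_X\tau+\tau\circ DX$.

All 2-jets occur in $\mathfrak g$. Choose $X$ with zero 1-jet at $z$ and with $\alpha=d(\operatorname{div}X)(z)\ne0$. The symbol just computed vanishes over $z$. So (5) gives $\alpha\circ\sigma(z,\xi)\to0$ as $|\xi|\to\infty$. Then $\alpha$ vanishes on $\ker\xi$ for every $\xi\ne0$. This is impossible for $m\ge2$.

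**Step 4: type W.** Now $1-\Pi$ has finite rank. So $\mathfrak g$ has finite codimension, and $\mathfrak g^\perp$ is finite-dimensional.

For $\phi\in\mathfrak g^\perp$, the differential operator $X\mapsto\mathcal L_X\phi$ maps $\mathfrak g$ into $\mathfrak g^\perp$. It therefore has finite rank, and is zero. Taking $X(z)=0$ and $DX(z)=I$ gives $(m+1)\phi(z)=0$. Thus $\mathfrak g^\perp=0$, and $\mathfrak g=\mathfrak X(N')$ by Lemma 5.

Together with Lemmas 3 and 4, this proves Theorem A. ∎

### 5.3 Proof of Theorem C

Let $\mathfrak g\supset\mathfrak f$ be closed and flow-invariant. Polynomial vector fields of degree at most three generate all polynomial vector fields. So (b) implies that $L_z$ has type W. By (c), the covering of Lemma 4 is trivial.

The arguments above for type W, including the circle, did not use simple connectivity. Hence $\mathfrak g=\mathfrak X(N)$.

For the last assertion, let $K$ be the closed group generated by $\exp\mathfrak f$. Apply what we have proved to $\mathrm{Lie}(K)$, and use the second product formula. ∎

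## 6. Generic Finsler holonomy: proof of Theorem D

Identify all indicatrices at the base point with the sphere of rays. In the reversible case use its antipodal quotient instead. Call this manifold $N$. By Proposition 1, it suffices to show that the condition $\mathfrak r=\mathfrak X(N)$ is open and dense. The use of 3-jets here follows [10].

**Openness.** For the span of a finite family of fields, conditions (a)–(c) survive $C^3$-small perturbations. Conditions (a) and (b) are rank conditions. For (c), the space of combinations vanishing at $z$ varies continuously. It contains a field with linear part near $I$, which has no other zero in a fixed neighbourhood of $z$. Outside that neighbourhood, use compactness.

Consequently, any set of fields with dense span in $\mathfrak X(N)$ contains a finite family whose span satisfies (a)–(c). If $\mathfrak r=\mathfrak X(N)$, choose such a family of transported curvature fields. They depend continuously on $F$, so Theorem C gives openness.

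**Density.** Use coordinates $(x,y)$ with base point $x=0$, and put $\mathcal E=F^2/2$. The spray, horizontal lifts and curvature are
$$
\mathcal G=\tfrac12g^{-1}\big(y^j\partial_{x^j}d_y\mathcal E-d_x\mathcal E\big),\qquad
u^H=\partial^x_u-\partial^y_u\mathcal G,\qquad R(u,v)=-[u^H,v^H],
$$
for constant vectors $u,v$. The fields $(\operatorname{ad}u^H)^kR(u,v)|_{x=0}$ are derivatives of transported curvature fields, so they lie in $\mathfrak r$.

Let $\ell$ be a linear form with $\ell(u)=1$ and $\ell(v)=0$. Let $\psi(y)$ be smooth and positively homogeneous of degree one. Let $\chi$ be a cutoff equal to $1$ near $0$. Add to $\mathcal E$ the term
$$2\lambda\,\chi(x/\epsilon)\,\frac{\ell(x)^{k+2}}{(k+2)!}\,\ell(y)\psi(y).\tag{6}$$
Write $\nabla\psi=g^{-1}d\psi$, with $g$ taken at $x=0$. The spray changes by
$$\lambda\frac{\ell(x)^{k+1}}{(k+1)!}\,\ell(y)^2\,\nabla\psi+O(|x|^{k+2}).$$
So $(\operatorname{ad}u^H)^kR(u,v)|_{x=0}$ changes by exactly $\lambda Z$, where
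$$Z=\ell^2\,\partial_v\nabla\psi.\tag{7}$$
Lower derivatives of the curvature at $x=0$ are unchanged.

We claim that the fields (7) span all vector fields on the sphere. The tensors $\ell^2\otimes v$ with $\ell(v)=0$ span the divergence-free quadratic vector fields, since these form an irreducible $\mathrm{GL}(n)$-module. A complement consists of multiples of the radial field, and $\partial_y\nabla\psi=0$. So the span of (7) contains $q\,\partial_v\nabla\psi$ for every quadratic form $q$ and every $v$.

Take independent linear forms $\ell_0,\ell$ and put $a=\ell/\ell_0$. Choose $v$ with $\ell_0(v)=0$ and $\ell(v)=1$. Let $\psi$ be supported in $\{\ell_0>0\}$. Then the span contains
$$
\ell_0^2\,\partial_v\nabla(a^2\psi)-2\ell_0\ell\,\partial_v\nabla(a\psi)+\ell^2\,\partial_v\nabla\psi=2\ell_0\psi\,\nabla a .
$$
The gradients of affine coordinates $a$ form a frame on the hemisphere $\ell_0>0$. A partition of unity proves the claim.

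If $F$ is reversible, use odd functions $\psi$. Then (6) preserves reversibility, and averaging shows that the fields (7) span $\mathfrak X(N)$.

Choose fields $Z_1,\dots,Z_s$ of the form (7) whose span satisfies (a)–(c). Given $p$, choose integers $p\le k_1<\dots<k_s$, and make the corresponding perturbations (6) in turn.

At step $j$, first take $\lambda$ so large that $\lambda^{-1}$ times the new curvature derivative is $C^3$-close to $Z_j$. Then take $\epsilon$ small. The perturbation has $C^p$ size $O(\lambda\epsilon^{k_j+2-p})$ on the unit sphere bundle, so it is as small as we wish. It leaves the fields from earlier steps unchanged.

For the final metric, $\mathfrak r$ satisfies (a)–(c). So $\mathfrak r=\mathfrak X(N)$ by Theorem C. ∎

## 7. Constant flag curvature: proof of Theorem E

Choose a base point where the norm is not Euclidean. Let $\Sigma$ be its indicatrix, of dimension $m=n-1\ge2$, and put $p_y=g_y(y,\cdot)$. Up to a nonzero constant, the curvature fields at this point are (see [15])
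$$R_{uv}(y)=p_y(v)u-p_y(u)v .$$
They span every $T_y\Sigma$. They are homogeneous and have zero Lebesgue divergence, so they preserve cone measure.

For $u,v\in T_y\Sigma$, the field $R_{uv}$ vanishes at $y$. The linear parts of these fields span $\mathfrak{so}(T_y\Sigma,g_y)$, which acts irreducibly. Hence $\mathfrak r$ is primitive.

**The algebra is infinite-dimensional.** Let $\mathfrak k\subset\mathfrak r$ be the smallest closed flow-invariant subspace containing the $R_{uv}$. It preserves cone measure. Its linear isotropy lies between $\mathfrak{so}(m)$ and $\mathfrak{sl}(m)$, so it equals one of them.

Suppose it is $\mathfrak{so}(m)$. Lemma 2 gives an invariant Riemannian metric on $\Sigma$, which must be conformal to $g$. So each $R_{uv}$ is conformal for $g$. With $C=\frac12\partial_yg$ the Cartan tensor, direct differentiation gives
$$\mathcal L_{R_{uv}}g=2C(R_{uv},\cdot,\cdot).$$
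Hence $C=\alpha\otimes g$ on $\Sigma$ for some 1-form $\alpha$. Since $C$ is symmetric and $m\ge2$, we get $C=0$. This contradicts the choice of base point. The linear isotropy is therefore $\mathfrak{sl}(m)$.

Suppose $\dim\mathfrak k<\infty$. Take $X\in\mathfrak k_y$ whose linear part has a nonzero real eigenvalue. Then $[X,Y]=\lambda Y$ for some real $\lambda\ne0$ and some nonzero $Y\in\mathfrak k$. It follows that $\operatorname{ad}Y$ is nilpotent.

The map $z\mapsto\mathfrak k_z$ into the Grassmannian of $\mathfrak k$ is continuous and equivariant. Every orbit of the unipotent flow $e^{t\operatorname{ad}Y}$ on the Grassmannian converges as $t\to\infty$, so its recurrent points are fixed. By Poincaré recurrence on $\Sigma$, the field $Y$ normalizes $\mathfrak k_z$ for a dense set of $z$. At these points the linear isotropy annihilates $Y(z)$. So $Y=0$, a contradiction.

Theorem A now applies to $\mathfrak r$. Its linear isotropy contains $\mathfrak{sl}(m)$. So $\mathfrak r$ consists of all $\Gamma$-invariant fields, or of all $\Gamma$-invariant fields preserving a density.

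**The density.** In every fibre the curvature fields are transitive and preserve cone measure. So an invariant density, transported to any fibre, is a constant multiple of cone measure there. Thus $\mathfrak r$ preserves a density exactly when parallel transport preserves normalized cone measure.

Let $\sigma(x)\,dx$ be the Busemann–Hausdorff volume. The condition says that parallel transport preserves the fibre measure $\sigma(x)\,dy$. The S-curvature is [3]
$$S=\operatorname{div}_y\mathcal G-y^j\partial_{x^j}\log\sigma,$$
and the logarithmic derivative of $\sigma\,dy$ along $v^H$ is $-\partial^y_vS$. Since $S$ is homogeneous of degree one, the condition is equivalent to $S\equiv0$.

**The finite group.** Let $1\ne\gamma\in\Gamma$ and put $y'=\gamma(y)$. Every field of $\mathfrak r$ that vanishes at $y$ also vanishes at $y'$. Applying this to $R_{uv}$, with $u,v\in\ker p_y$ independent, gives $\ker p_{y'}=\ker p_y$. By strict convexity, $p_{y'}=-c(y)p_y$ with $c>0$.

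Hence $R_{uv}(y')=-cR_{uv}(y)$. Since $\gamma$ preserves these fields, $d\gamma=-c\,dy$ as vector-valued 1-forms on $\Sigma$. Exterior differentiation gives $dc\wedge dy=0$, so $c$ is constant because $m\ge2$.

Thus $\gamma(y)=b-cy$ for a fixed vector $b$, and finite order forces $c=1$. The equation $p_{y'}(y')=1$ becomes $p_y(b)=0$ for all $y$. So $b=0$.

The group $\Gamma$ can be transported to any fibre, where the same argument applies. Hence $\Gamma\ne1$ implies that $\Gamma=\{\pm1\}$ and that $F$ is reversible. Conversely, if $F$ is reversible, parallel transport commutes with $y\mapsto-y$, so $\Gamma\neq1$. Theorem B completes the proof. ∎
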